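\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\stp}{\mathfrak f}
\newcommand{\FF}{\mathfrak F}
\newcommand{\cX}{\check X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Perf}{Perf}
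\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{star}

\begin{document}

\title{\normalsize\textbf{Lagrangian correspondences and Fourier--Mukai functors between toric varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Fourier--Mukai functors between smooth projective toric varieties are mirror to compositions of embedded exact Lagrangian correspondences with rank one local systems. They are the functors whose kernel belongs to a family parameterized by an affine space over a cyclotomic field. In particular, they include pushforward and pullback along every morphism. Two correspondences always suffice. One suffices for every equivariant morphism, but not for a very general line $\PP^1\to\PP^2$. This extends a theorem of Hanlon and Hicks, who treated the inclusion of a toric divisor at the level of Grothendieck groups.
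\end{abstract}

\section{Introduction}

The mirror of a smooth projective toric variety $\cX_\Sigma$ is the cotangent bundle $X$ of a real torus, together with a stop $\stp_\Sigma$ that is read off from the fan. Homological mirror symmetry (HMS) identifies the partially wrapped Fukaya category of $X_\Sigma:=(X,\stp_\Sigma)$ with the derived category of $\cX_\Sigma$. There are two routes to this equivalence. One passes through constructible sheaves \cite{FLTZ,Tre,Kuw,GPS3}. The other, begun in \cite{Abo09} and completed in \cite{HH}, matches tropical Lagrangian sections with line bundles.

Each side also has a natural supply of functors. On the $B$-side, every dg functor is given by a Fourier--Mukai kernel on the product \cite{Toe}. On the $A$-side, functors come from Lagrangian submanifolds of the product and, following \cite{WW}, from finite sequences of them. The K\"unneth formula of \cite{GPS2} shows that every kernel is mirror to a twisted complex of Lagrangian correspondences. In this article, we ask which functors are mirror to actual correspondences.

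Several functors have been matched under toric HMS. In the sheaf model, this was done for toric morphisms in \cite{FLTZ,Tre,Kuw,BH} and for restriction to a toric divisor in \cite{GS}. In the Floer model, \cite{HHH} treats birational toric morphisms by means of stop removal. Conditions under which a correspondence defines a functor between wrapped categories are given in \cite{Gao,GKLW}. The closest result to our question is \cite[Theorem 2]{HH}. There, Hanlon and Hicks construct a Lagrangian correspondence that is mirror, on Grothendieck groups, to the inclusion of a toric divisor. They expect the same statement to hold for functors, and for toric morphisms as well \cite[Remark 5.2]{HH}.

\subsection{Statement of results}

For us, a Lagrangian correspondence $L\colon X_{\Sigma_1}\Rightarrow X_{\Sigma_2}$ is an embedded exact Lagrangian in $X_1^-\times X_2$ which is conical at infinity and avoids the product stop. It carries a grading, orientation data and a rank one local system. Its Floer bimodule defines an $A_\infty$ functor $\Phi_L$ (Section~\ref{subsec:functors}). All toric varieties in this introduction are smooth, projective and complex, and all functors are derived.

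A morphism of toric varieties is \emph{equivariant} if it intertwines the torus actions through some homomorphism of tori. Toric morphisms and inclusions of orbit closures are examples. Our first result realizes all of these, as functors, by a single correspondence.

\begin{mainthm}[Restatement of Corollary~\ref{cor:equivariant}]\label{main:one}
Let $\check f_i\colon\check Z\to\cX_{\Sigma_i}$, $i=1,2$, be equivariant morphisms such that $(\check f_1,\check f_2)$ is birational onto its image, and let $\mathcal L$ be a line bundle on $\check Z$. Then $\check f_{2*}(\mathcal L\otimes\check f_1^*(-))$ is mirror to $\Phi_L$ for a Lagrangian correspondence $L$ diffeomorphic to some $T^a\times\RR^b$. In particular, this holds for $\check f_*$ and $\check f^*$ whenever $\check f$ is equivariant.
\end{mainthm}

Our main result is a classification with no equivariance hypothesis. We call a complex on $\cX_\Sigma$ \emph{unirational} if it is the derived fiber, at a complex point of $\Aff^r$, of a perfect complex on $\cX_\Sigma\times\Aff^r$ defined over a cyclotomic field.

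\begin{mainthm}[Restatement of Theorem~\ref{thm:classification}]\label{main:two}
For a Fourier--Mukai functor from $\cX_{\Sigma_1}$ to $\cX_{\Sigma_2}$, the following are equivalent.
\begin{enumerate}
\item It is mirror to a composition $\Phi_{L_j}\circ\dots\circ\Phi_{L_1}$, where the $L_i$ are Lagrangian correspondences between mirrors of toric varieties.
\item It is mirror to such a composition with $j=2$.
\item Its kernel is unirational.
\end{enumerate}
In (2), the intermediate space can be taken to be the mirror of $\cX_{\Sigma_2}\times(\PP^1)^k$, where $k$ depends only on the two fans and the cohomological amplitude of the kernel.
\end{mainthm}

Every kernel defined over $\QQ$ satisfies (3). So do many others.

\begin{maincor}[Restatement of Corollary~\ref{cor:morphisms}]\label{main:cor}
For every morphism $\check f\colon\cX_{\Sigma_1}\to\cX_{\Sigma_2}$, each of $\check f_*$ and $\check f^*$ is mirror to a composition of two Lagrangian correspondences, through a space that does not depend on $\check f$. Every Fourier--Mukai functor is a direct summand of one that is mirror to a composition of two correspondences.
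\end{maincor}

One would most like to have a single correspondence for every morphism, or even for every kernel. Both statements are false.

\begin{mainthm}[Restatement of Corollary~\ref{cor:line} and Proposition~\ref{prop:curve}]\label{main:sharp}
\leavevmode
\begin{enumerate}
\item If $a\in\CC$ is transcendental, then pushforward along the line $\PP^1\to\PP^2$, $z\mapsto[1:z-1:z-a]$, is not mirror to a single Lagrangian correspondence.
\item If $\check C\subset\PP^3$ is a very general curve of genus at least $24$, then the functor from a point to $\PP^3$ with kernel $\OO_{\check C}$ is not mirror to any composition as in Theorem~\ref{main:two}.
\end{enumerate}
\end{mainthm}

\begin{rem}
These results hold for the equivalence of \cite{HH} as well as for the sheaf-theoretic one (Remark~\ref{rem:independent}). Taking $\cX_{\Sigma_1}$ to be a point gives statements about objects. Theorem~\ref{main:one} then extends the realization of line bundles by Lagrangian sections in \cite{HH}, which is an input to its proof.
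\end{rem}

\begin{rem}
Several of our arguments have precedents. Weinstein \cite{Wei} showed that any sequence of correspondences can be formally shortened to length two. Conormals of open sets were matched with sheaves in \cite{NZ}. Neighborhoods of cell complexes were used to realize twisted complexes in \cite{LS}, following Abouzaid and Seidel, and stabilization was used to realize mapping cones in \cite{NT}. The obstruction coming from the torus of local systems is in the spirit of \cite{TZ}. For Lagrangians mirror to lines in three-space, see \cite{Han}.
\end{rem}

\begin{rem}
We do not classify the kernels that are mirror to a single correspondence. Also, we work throughout with the functor defined by the Floer bimodule. We do not prove a general comparison between $\Phi_L$ and geometric composition with $L$, which is the operation used in \cite{HH}.
\end{rem}

\subsection{Outline}

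Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:unique}, we show that compatibility with stop removal determines the mirror equivalence up to translations, twists and shifts. This lets us move freely between Floer theory, sheaves and products. Section~\ref{sec:equivariant} proves Theorem~\ref{main:one} by reducing it to the Lagrangian disks of \cite{HH}. Section~\ref{sec:compositions} proves Theorem~\ref{main:two} by realizing a constructible sheaf as the fiberwise twisted homology of an open set. The applications and counterexamples are in Section~\ref{sec:applications}.

\section{Background}\label{sec:background}

As in \cite{HH}, complex varieties and their morphisms carry a check, and symplectic objects do not. Fans are smooth. They are also projective, with the exception of subfans. Let $N$ be a lattice with dual $M$, and let $\Sigma$ be a fan in $N_\RR$. We write $\cX_0=\Hom(M,\CC^*)$ for the dense torus of $\cX_\Sigma$, and $D_\alpha$ for the divisor of a ray $\alpha$. The set of cones containing $\alpha$ is $\str(\alpha)$, and $D(\cX_\Sigma)$ is the dg category of perfect complexes. On the $A$-side, we set
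\[
P=M_\RR/M,\qquad X=T^*P=P\times N_\RR,\qquad \LL_\Sigma=\bigcup_{\sigma\in\Sigma}\sigma^\perp\times\sigma,\qquad\stp_\Sigma=\partial_\infty\LL_\Sigma .
\]
We use coordinates $(p,u)$ on $X$, with Liouville form $\lambda=\langle u,dp\rangle$.

\subsection{Partially wrapped Fukaya categories}

Let $\stp\subset\partial_\infty X$ be a mostly Legendrian stop. A \emph{brane} is a properly embedded exact Lagrangian, conical at infinity and disjoint there from $\stp$, with grading and orientation data and a rank one complex local system. We write $\W(X,\stp)$ for the split-closed pre-triangulated envelope of the partially wrapped Fukaya category of \cite{GPS1,GPS2}, and $\W_\Sigma=\W(X,\stp_\Sigma)$.

In proofs, we also use other $\QQ$-algebras $R$ as coefficients, and local systems of free $R$-modules of finite rank. As usual, local systems only weight holomorphic disks by their holonomy, and the arguments of \cite{GPS1,GPS2} apply unchanged. In particular, the category is still generated by cocores and linking disks, on which local systems are trivial. It is therefore obtained by extension of scalars from the category over $\QQ$. We use the following results.

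\begin{description}
\item[(W1) Stop removal \cite{GPS2}.] If $\stp'\subset\stp$ and $\stp\setminus\stp'$ is mostly Legendrian, then the kernel of $\W(X,\stp)\to\W(X,\stp')$ is split-generated by the linking disks of $\stp\setminus\stp'$. A linking disk can be placed in any conical neighborhood of its point.

\item[(W2) Cofinality {\cite[Lemma 3.29]{GPS1}, \cite[Section 2]{GPS2}}.] Let $(L_s)_{s\ge0}$ be a positive isotopy avoiding $\stp$. Suppose that $\int_0^\infty\min\beta(\partial_s\partial_\infty L_s)\,ds=\infty$ for some contact form $\beta$ on $\partial_\infty X\setminus\stp$, or that $\partial_\infty L_s$ converges into $\stp$. Then $H^\bullet\Hom(L_0,K)=\varinjlim HF^\bullet(L_s,K)$.

\item[(W3) K\"unneth formula \cite{GPS2}.] The category $\W_{\Sigma_1\times\Sigma_2}$ is equivalent to the split-closed pre-triangulated envelope of $\W_{\Sigma_1}\otimes\W_{\Sigma_2}$, and the same holds for subfans. A pair of branes $(A,B)$ goes to a conical perturbation of the product, which we denote by $A\times B$. The same perturbation serves for smaller stops, and none is needed if $B$ is the zero section. Reversing the sign of $\lambda$ gives the opposite category.

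\item[(W4) The empty stop \cite{Abo11}.] A cotangent fiber generates $\W(X,\emptyset)$, and its endomorphism algebra is $\CC[\pi_1P]=\CC[M]$, graded by homotopy classes of chords. Thus $\W(X,\emptyset)\simeq\Perf\CC[M]$, and the zero section becomes a skyscraper sheaf up to shift. Tensoring branes with the local system on $X$ given by $t\in\Hom(M,\CC^*)$ becomes translation by $t$, with a suitable sign convention.
\end{description}

One case of (W2) will occur twice. Suppose that $\partial_\infty L$ is an open and closed part of the stop, and let $L^-$ be a small negative pushoff of $L$. The isotopy from $L^-$ towards $L$ is cofinal. For local systems $V,V'$ on $L$, we obtain
\begin{equation}\label{eq:stopped}
H^\bullet\Hom(L^-,K)=HF^\bullet(L,K),\qquad H^\bullet\Hom\big((L^-,V),(L^-,V')\big)=H^\bullet(L;V^\vee\otimes V').
\end{equation}

\subsection{Toric HMS and constructible sheaves}

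For a closed subanalytic isotropic set $\stp$, let $\Sh_\stp$ be the category of complexes of sheaves on $P$ whose microsupport at infinity lies in $\stp$. Its inclusion into all sheaves has a left adjoint $w_\stp$. By \cite[Theorem 1.1]{GPS3}, there is an equivalence
\[
\FF\colon\W(X,\stp)^{op}\to\Sh_\stp^c
\]
onto the compact objects, defined over $\ZZ$. It takes stop removal to $w$, and it takes a cotangent fiber avoiding $\stp$ to a corepresentative of the stalk.

The coherent-constructible correspondence is an equivalence $\kappa\colon D(\cX_\Sigma)\to\Sh^c_{\stp_\Sigma}$ \cite{FLTZ,Tre,Kuw}. (We have composed it with $p\mapsto-p$ to match our sign for $\LL_\Sigma$.) It also exists for subfans, and it takes open restriction to $w$ \cite{Kuw}. For projective fans, it is defined over $\QQ$ \cite{Tre,BH}, and its image has finite-dimensional stalks. Suppose that $\check g$ is a toric morphism of projective toric varieties with injective lattice map, and that $q$ is the dual surjection of real tori. Then \cite[Theorem 2.5]{Tre} gives
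\begin{equation}\label{eq:treumann}
\kappa\circ\check g^*\cong q_!\circ\kappa .
\end{equation}

We fix the mirror equivalence $\mu=\mu_\Sigma\colon\W_\Sigma\to D(\cX_\Sigma)$ given by $\mu(L)=(\kappa^{-1}\FF L)^\vee$. It has the following two properties.
\begin{description}
\item[(M1)] Stop removal from a fan to a subfan is mirror to open restriction.
\item[(M2)] If $\tilde\Sigma$ refines $\Sigma$, then $\stp_\Sigma\subset\stp_{\tilde\Sigma}$, and stop removal is mirror to pushforward along $\cX_{\tilde\Sigma}\to\cX_\Sigma$.
\end{description}
For (M2), take left adjoints in \eqref{eq:treumann} with $q=\mathrm{id}$, and note that duality exchanges the two adjoints of $\check g^*$.

\subsection{Functors from Lagrangian correspondences}\label{subsec:functors}

A \emph{Lagrangian correspondence} $L\colon X_{\Sigma_1}\Rightarrow X_{\Sigma_2}$ is a brane in $X_1^-\times X_2$ with the product stop. By (W3), it defines a bimodule $(A,B)\mapsto\Hom(A\times B,L)$. The categories $\W_{\Sigma_i}$ are smooth and proper, so this bimodule is represented by a functor
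\[
\Phi_L\colon\W_{\Sigma_1}\to\W_{\Sigma_2},\qquad\Hom(B,\Phi_LA)=\Hom(A\times B,L).
\]
We say that $\Phi_L$ is \emph{mirror} to $\mu\Phi_L\mu^{-1}$. We write $\mathcal K(L)\in D(\cX_{\Sigma_1}\times\cX_{\Sigma_2})$ for the kernel of the latter functor. The map $(p,u)\mapsto(-p,u)$ reverses $\lambda$ and preserves $\LL_{\Sigma_1}$. We use it to regard correspondences as branes in $X_{\Sigma_1\times\Sigma_2}$.

\section{Uniqueness of the mirror equivalence}\label{sec:unique}

In this section, we compare $\mu$ with the equivalence of \cite{HH}, with the K\"unneth formula and with $\mathcal K$. All three comparisons follow from one lemma on the $B$-side.

We call an autoequivalence of $D(\cX_\Sigma)$ \emph{elementary} if it is a composition of a shift, a twist by a line bundle, and a translation by a point of $\cX_0$. These form a group.

\begin{lem}\label{lem:elementary}
Let $\Psi$ be an autoequivalence of $D(\cX_\Sigma)$. Suppose that, for each ray $\alpha$, it takes complexes supported on $D_\alpha$ to complexes supported on $D_\alpha$. Then $\Psi$ is elementary.
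\end{lem}
\begin{proof}
Let $x$ be a closed point, and choose an affine toric chart $\check U$ containing it. The complement of $\check U$ is a union of toric divisors. For $y\notin\check U$, we therefore have
\[
\Hom(\Psi^{-1}\OO_x,\OO_y)=\Hom(\OO_x,\Psi\OO_y)=0 .
\]
So the support of $\Psi^{-1}\OO_x$ is a complete subvariety of $\check U$, and hence finite. A complex with finite support, scalar endomorphisms and no negative self-extensions is a shifted skyscraper \cite[Lemma 4.5]{Huy}. An equivalence taking all skyscrapers to shifted skyscrapers is a composition of a shift, a twist and an automorphism \cite[Corollaries 5.23 and 6.14]{Huy}.

By hypothesis, the automorphism underlying $\Psi$ preserves every $D_\alpha$. It then preserves the divisor of every character, so it multiplies each character by a constant. Thus it is a translation.
\end{proof}

\begin{df}
An equivalence $\nu\colon\W_\Sigma\to D(\cX_\Sigma)$ is \emph{toric} if, for each ray $\alpha$ and each $E$ supported on $D_\alpha$, the object $\nu^{-1}E$ becomes zero in $\W_{\Sigma\setminus\str(\alpha)}$.
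\end{df}

The equivalence $\mu$ is toric by (M1). The equivalence of \cite[Corollary 4]{HH} is toric by \cite[Proposition 6.8]{HH}, which is (M1) for that equivalence.

\begin{cor}\label{cor:unique}
Any two toric equivalences differ by an elementary autoequivalence.
\end{cor}
\begin{proof}
If $\nu$ is toric, then (M1) shows that Lemma~\ref{lem:elementary} applies to $\mu\nu^{-1}$.
\end{proof}

\begin{lem}\label{lem:product}
If $\nu_1$ and $\nu_2$ are toric, then so is the equivalence $\nu_1\boxtimes\nu_2$ on $\W_{\Sigma_1\times\Sigma_2}$ given by (W3). In particular, $\mathcal K$ is a toric equivalence.
\end{lem}
\begin{proof}
Let $\alpha$ be a ray of $\Sigma_2$. Complexes supported on $\cX_{\Sigma_1}\times D_\alpha$ are split-generated by the products $E_1\boxtimes E_2$ with $E_2$ supported on $D_\alpha$. By (W1), their preimages are split-generated by branes $A\times B$, where $B$ is a linking disk that vanishes in $\W_{\Sigma_2\setminus\str(\alpha)}$. By (W3) for the smaller stop, $A\times B$ vanishes after the corresponding stop removal. The rays of $\Sigma_1$ are handled in the same way.

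For the last statement, note that $\Phi_{A\times B}=\Hom(A,-)\otimes B$, naturally in $A$ and $B$. Hence $\mathcal K=\nu_1\boxtimes\mu$, where $\nu_1(A)=\mu(A)^\vee$ on $\W(X_1^-,\stp_{\Sigma_1})=\W_{\Sigma_1}^{op}$. Duality preserves supports, so $\nu_1$ is toric.
\end{proof}

\begin{df}
An object of $D(\cX_\Sigma)$ is \emph{Lagrangian} if it is isomorphic to $\mu(L)$ for a brane $L$.
\end{df}

\begin{prop}\label{prop:stable}
If $L$ is a brane and $\Psi$ is elementary, then $\Psi\mu(L)\cong\mu(L')$ for a brane $L'$ diffeomorphic to $L$. Consequently, every toric equivalence gives the same Lagrangian objects, and a functor is mirror to a single correspondence if and only if its kernel is Lagrangian.
\end{prop}
\begin{proof}
Shifts are realized by changing the grading. By \cite[Theorem 3.13]{HH}, the twist by a line bundle is realized by the time-one flow of a conical twisting Hamiltonian of small defect. That theorem concerns the equivalence of \cite{HH}. It also holds for $\mu$ by Corollary~\ref{cor:unique}, because twists commute with elementary autoequivalences.

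Tensoring with a rank one local system on $X$ takes branes to branes and commutes with stop removal. It is therefore mirror to an elementary autoequivalence. It remains to see that every translation occurs in this way. The two identifications of $\W(X,\emptyset)$ with $\Perf\CC[M]$, given by $\mu$ and by (W4), differ by an autoequivalence. This acts on the center $\CC[M]$, so it moves supports by an automorphism of the variety $\cX_0$. Such an automorphism is a group automorphism followed by a translation, and it normalizes the translations. By (W4), every translation occurs.

The second statement now follows from Corollary~\ref{cor:unique} and Lemma~\ref{lem:product}.
\end{proof}

\begin{rem}\label{rem:independent}
Replacing the $\mu_{\Sigma_i}$ by other toric equivalences changes $\mathcal K$ by an elementary autoequivalence. By Proposition~\ref{prop:stable}, the class of functors mirror to correspondences does not change.
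\end{rem}

\section{Mirror to an equivariant morphism}\label{sec:equivariant}

The goal of this section is the following theorem, which we will apply to a product of toric varieties.

\begin{thm}\label{thm:equivariant}
Let $\check h\colon\check Z\to\cX_\Sigma$ be an equivariant morphism of smooth projective toric varieties which is birational onto its image. For any line bundle $\mathcal L$ on $\check Z$, the complex $\check h_*\mathcal L$ is mirror to a brane diffeomorphic to some $T^a\times\RR^b$.
\end{thm}

\subsection{Pushforward along toric morphisms}

We first show that pushforward is mirror to taking the product with a torus.

\begin{prop}\label{prop:push}
Let $\check g\colon\cX_{\Sigma'}\to\cX_\Sigma$ be a toric morphism induced by the inclusion of a saturated sublattice $N'\subset N$ of corank $a$. If $E$ is mirror to a brane $L'$, then $\check g_*E$ is mirror to a brane diffeomorphic to $L'\times T^a$.
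\end{prop}
\begin{proof}
Choose a splitting $N=N'\oplus N''$, so that $P=P'\times P''$. Let $\Sigma''$ be the fan of $(\PP^1)^a$ in $N''_\RR$. Let $\Sigma^\flat$ denote $\Sigma'$ regarded as a fan in $N_\RR$, so that $\cX_{\Sigma^\flat}=\cX_{\Sigma'}\times(\CC^*)^a$. Each cone of $\Sigma'$ lies in a cone of $\Sigma$. Hence the common refinement of $\Sigma$ and $\Sigma'\times\Sigma''$ contains $\Sigma^\flat$. Resolve its singularities without subdividing smooth cones \cite[Theorem 11.1.9]{CLS}. We get a smooth projective fan $\tilde\Sigma\supset\Sigma^\flat$ that refines both $\Sigma$ and $\Sigma'\times\Sigma''$.

\emph{The product fan.} The zero section $P''$ is orthogonal to all linking disks of $\stp_{\Sigma''}$. By (W1) and (M1), its mirror is supported in $(\CC^*)^a$, so the support is finite. Its endomorphism algebra is $H^\bullet(P'')$, so it is a shifted skyscraper, as in Lemma~\ref{lem:elementary}. Put $L=L'\times P''$. Corollary~\ref{cor:unique} and Lemma~\ref{lem:product} give
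\[
\mu_{\Sigma'\times\Sigma''}(L)\cong\Psi(\mu L')\boxtimes\OO_t ,
\]
where the elementary autoequivalence $\Psi$ and the point $t\in(\CC^*)^a$ do not depend on $L'$. By Proposition~\ref{prop:stable}, we may replace $L'$ by a diffeomorphic brane so that the right side is $E\boxtimes\OO_t$.

\emph{The refined fan.} The Lagrangian $L$ lies in $C=P\times N'_\RR$. Since $N'_\RR$ is the support of a subfan, it meets each $\sigma\in\tilde\Sigma$ in a union of faces $\tau\in\Sigma^\flat$, and these satisfy $\sigma^\perp\subset\tau^\perp$. Therefore
\begin{equation}\label{eq:slice}
\LL_{\tilde\Sigma}\cap C=\LL_{\Sigma'}\times P''=\LL_{\Sigma^\flat}.
\end{equation}
In particular, $L$ avoids $\stp_{\tilde\Sigma}$.

We claim that $L$ has a cofinal wrapping inside $C$. Choose a smooth function $H'\ge0$ on $T^*P'$ which, near infinity, is homogeneous of degree one and vanishes exactly on $\LL_{\Sigma'}$. Its flow fixes $\stp_{\Sigma'}$, so it gives a positive isotopy $L'_s$ avoiding that stop. By \eqref{eq:slice}, the isotopy $L_s=L'_s\times P''$ avoids $\stp_{\tilde\Sigma}$. Near infinity, the pullback of $H'$ is positive on $C\setminus\LL_{\tilde\Sigma}$, which is a closed submanifold of $X\setminus\LL_{\tilde\Sigma}$. Extend it to a positive homogeneous function $H$ on the latter. The contact form $\beta=\lambda/H$ takes the value $1$ on the velocity of $\partial_\infty L_s$, so (W2) applies.

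By \eqref{eq:slice}, the linking disks of $\stp_{\tilde\Sigma}\setminus\stp_{\Sigma^\flat}$ can be chosen disjoint from $C$. So there are no morphisms from $L$ to these disks. By (W1) and (M1), $\mu_{\tilde\Sigma}(L)$ is supported in the open set $\cX_{\Sigma^\flat}$.

\emph{Conclusion.} The map $\cX_{\tilde\Sigma}\to\cX_{\Sigma'\times\Sigma''}$ is an isomorphism over $\cX_{\Sigma^\flat}$. By (M2), it pushes $\mu_{\tilde\Sigma}(L)$ forward to $E\boxtimes\OO_t$. Hence $\mu_{\tilde\Sigma}(L)$ is the pushforward of $E$ along $\cX_{\Sigma'}\times\{t\}\subset\cX_{\tilde\Sigma}$. Applying (M2) to $\cX_{\tilde\Sigma}\to\cX_\Sigma$, we find that $\mu_\Sigma(L)$ is the translate of $\check g_*E$ by $t$. Proposition~\ref{prop:stable} removes the translation.
\end{proof}

\subsection{Reduction to a toric divisor}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
By \cite[Corollary 4 and Theorem 4.1]{HH}, line bundles and structure sheaves of toric divisors are mirror to Lagrangian disks. By Proposition~\ref{prop:stable}, the same holds for $\mu$ and for all twists of these sheaves. It therefore suffices to write $\check h_*\mathcal L=\check g_*E$, where $\check g$ is as in Proposition~\ref{prop:push} and $E$ is a line bundle or the restriction of one to a toric divisor.

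The map $\check h$ sends the dense torus of $\check Z$ into the orbit of some cone $\sigma\in\Sigma$. After a translation, it is a toric morphism to the closure of that orbit. Let $N_\sigma\subset N$ be the sublattice spanned by $\sigma$. As $\check h$ is birational onto its image, it identifies the lattice $N_Z$ of $\check Z$ with a saturated sublattice of $N/N_\sigma$. Let $N'\subset N$ be the preimage of $N_Z$. If $\sigma\ne0$, choose a primitive vector $\alpha$ in the relative interior of $\sigma$.

Take a smooth projective fan $\Sigma'$ in $N'_\RR$, fine enough that $N'\to N$ and $N'\to N_Z$ define toric morphisms
\[
\check g\colon\cX_{\Sigma'}\to\cX_\Sigma,\qquad\check r\colon\cX_{\Sigma'}\to\check Z .
\]
If $\sigma\neq0$, we also require $\alpha$ to be a ray of $\Sigma'$, and we put $\check Y=D_\alpha$. If $\sigma=0$, we put $\check Y=\cX_{\Sigma'}$.

We have $\check g=\check h\circ\check r$ on $\check Y$, since on its dense orbit both maps come from the same lattice homomorphism. Moreover, $\check r|_{\check Y}$ is a proper toric morphism with surjective lattice map. Over each affine chart of $\check Z$ its fan has convex support, so Demazure vanishing \cite[Theorem 9.2.3]{CLS} gives $\check r_*\OO_{\check Y}=\OO_{\check Z}$. By the projection formula, $E=\check r^*\mathcal L\otimes\OO_{\check Y}$ satisfies $\check g_*E=\check h_*\mathcal L$.
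\end{proof}

\begin{cor}\label{cor:equivariant}
Let $\check f_i\colon\check Z\to\cX_{\Sigma_i}$ be equivariant, with $(\check f_1,\check f_2)$ birational onto its image. For any line bundle $\mathcal L$, the functor $\check f_{2*}(\mathcal L\otimes\check f_1^*(-))$ is mirror to $\Phi_L$ for a correspondence $L\cong T^a\times\RR^b$.
\end{cor}
\begin{proof}
The kernel is $(\check f_1,\check f_2)_*\mathcal L$. Apply Theorem~\ref{thm:equivariant} and Proposition~\ref{prop:stable}.
\end{proof}

The hypothesis is automatic when one of the $\check f_i$ is the identity. For the inclusion of a toric divisor in an $n$-fold, the construction gives $T^{n-1}\times\RR^n$, which is also the topology of the correspondence $L_{\alpha0}$ of \cite{HH}.

\section{Compositions of correspondences}\label{sec:compositions}

We now drop equivariance. The \emph{amplitude} $\operatorname{amp}E$ is the difference between the largest and smallest degrees in which $E$ has cohomology.

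\begin{thm}\label{thm:classification}
The kernel of any composition of Lagrangian correspondences between mirrors of smooth projective toric varieties is unirational. Conversely, there is a constant $c=c(\Sigma_1,\Sigma_2)$ with the following property. If $E\in D(\cX_{\Sigma_1}\times\cX_{\Sigma_2})$ is unirational and $k\ge4\operatorname{amp}E+c$, then the functor with kernel $E$ is mirror to a composition of two correspondences through the mirror of $\cX_{\Sigma_2}\times(\PP^1)^k$.
\end{thm}

In the definition of a unirational complex, $\Aff^r$ can be replaced by an open subset, since bounded coherent complexes extend. After a rational translation of coordinates, we may also assume that the chosen point has no zero coordinate. Thus $E$ is unirational exactly when
\begin{equation}\label{eq:family}
E\cong\mathcal E\otimes_{R,b}\CC,\qquad R=\QQ(\zeta)[x_1^{\pm1},\dots,x_r^{\pm1}],
\end{equation}
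for a root of unity $\zeta$, a perfect complex $\mathcal E$ on the toric variety over $R$, and a homomorphism $b\colon R\to\CC$.

\subsection{Branes from open sets}

For a local system $\chi$ on an open set $U\subset P$, we write $\chi_U$ for its extension by zero.

\begin{lem}\label{lem:conormal}
Let $U_0\subset P$ be open and subanalytic, and let $\chi$ be a rank one local system on $U_0$. Then $w_{\stp_\Sigma}(\chi_{U_0})\cong\FF(L)$ for a brane $L$.
\end{lem}
\begin{proof}
We first smooth the boundary. Choose a subanalytic $C^1$ function $\rho\ge0$ on $P$ with $U_0=\{\rho>0\}$ \cite{vdDM}. If $(p,-d\rho_p)\in\LL_\Sigma$, then $p$ is a critical point of the restriction of $\rho$ to one of the subtori $\sigma^\perp$. These restrictions have finitely many critical values. So, for small $\eps$,
\begin{equation}\label{eq:nonchar}
(p,-d\rho_p)\notin\LL_\Sigma\qquad\text{whenever }0<\rho(p)\le2\eps .
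\end{equation}
A $C^1$-small perturbation with compact support in $U_0$ makes $\rho$ real analytic near $\{\rho=\eps\}$, and preserves \eqref{eq:nonchar} on $\{0<\rho\le3\eps/2\}$. Put $U=\{\rho>\eps\}$. For $F\in\Sh_{\stp_\Sigma}$, we apply the microlocal Morse lemma \cite[Corollary 5.4.19]{KS} to the proper function $-\log\rho$ on $U_0$. It gives $\Gamma(U_0,\chi^{-1}\otimes F)\cong\Gamma(U,\chi^{-1}\otimes F)$. By adjunction, $w_{\stp_\Sigma}(\chi_U)\cong w_{\stp_\Sigma}(\chi_{U_0})$. Treating the components separately, we may assume that $U$ is connected.

Let $L$ be the usual smoothing of the union of $U$ with the outward conormal of $\partial U$. It is embedded, exact and conical at infinity. It is homotopy equivalent to $U$, and inherits grading and orientation data from the zero section. It meets each cotangent fiber over $U$ transversely in one point, and misses the fibers outside $\overline U$. By \eqref{eq:nonchar}, it avoids $\stp_\Sigma$.

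For a rank one local system $V$ on $L$, let $F_V=\FF(L^-,V)$, computed with the stop $\stp_\Sigma\sqcup\partial_\infty L$. By \eqref{eq:stopped}, there are no morphisms from $(L^-,V)$ to small linking disks of $\stp_\Sigma$. Hence $F_V\in\Sh_{\partial_\infty L}$. Again by \eqref{eq:stopped}, the stalks of $F_V$ vanish outside $\overline U$ and have rank one on $U$. We choose the grading so that they lie in degree zero. Since the microsupport contains no inward conormal, the stalks on $\partial U$ agree with those just outside, and so they vanish. Thus $F_V=\theta(V)_U$ for a rank one local system $\theta(V)$ on $U$. With the stop $\stp_\Sigma$, it follows that $\FF(L,V)=w_{\stp_\Sigma}(\theta(V)_U)$.

It remains to show that the self-map $\theta$ of $\Hom(H_1(U),\CC^*)$ is onto. Run the same argument over the ring $\CC[H_1(U)]$, with the universal local system. This produces a local system of free rank one modules that specializes to each $\theta(V)$. Hence $\theta$ is a morphism of varieties. If $\theta(V)\cong\theta(V')$, then $(L^-,V)\cong(L^-,V')$. By \eqref{eq:stopped} we get $H^0(L;V^\vee\otimes V')\ne0$, so $V\cong V'$. Thus $\theta$ is injective, and by the Ax--Grothendieck theorem it is surjective.
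\end{proof}

\subsection{Realizing complexes by cells}

Fix a linear triangulation $S$ of $P$ in which every $\sigma^\perp$ is a subcomplex, and order the simplices by the face relation. Objects of $\Sh_{\stp_\Sigma}$ are $S$-constructible. The $S$-constructible complexes are the same as $S$-indexed diagrams of complexes, the value at $s$ being the stalk along $s$ \cite[Section 4]{GPS3}. For a ring $R$, let $R_s$ be the projective diagram with value $R$ at the simplices $s'\ge s$ and value $0$ elsewhere. A \emph{free complex} is a bounded complex of finite sums of the $R_s$.

\begin{lem}\label{lem:cells}
Let $R$ and $b$ be as in \eqref{eq:family}, and let $C$ be a free complex over $R$ lying in $\ell+1$ consecutive degrees. There exist a finite CW complex $Y$ of dimension at most $2\ell+3$, a rank one local system $\chi$ on $Y$, and subcomplexes $Y(s)$ increasing in $s$, such that the diagram $s\mapsto C_\bullet(Y(s);\chi)$ is quasi-isomorphic to a shift of $C\otimes_{R,b}\CC$.
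\end{lem}
\begin{proof}
Put $d=\ell+2$, and shift $C$ into the homological degrees $d,\dots,d+\ell$. We may assume that $\zeta$ has order $m\ge2$. Let $\Pi=\ZZ/m\times\ZZ^r$. Then $R$ is a direct factor of $\QQ[\Pi]$, and $b$ defines a nontrivial character $\chi$ of $\Pi$. Since $\Pi$ is abelian, $H_\bullet(\Pi;\chi)=0$.

Take a $K(\Pi,1)$ with finite skeleta. Its $(d+\ell)$-skeleton has $\chi$-homology only in the top degree. That homology is spanned by the boundaries of the $(d+\ell+1)$-cells. Add a set of these cells whose boundaries form a basis. We obtain a finite complex $B$ with $\pi_1B=\Pi$ and $H_\bullet(B;\chi)=0$, whose universal cover $\tilde B$ is $(d+\ell-1)$-connected.

We attach to $B$ one $j$-cell, labeled $s$, for each summand $R_s$ of $C_j$. The subcomplex $Y(s)$ will consist of $B$ and the cells with label at most $s$. Suppose that this has been done for degrees below $j$, and that we have isomorphisms of complexes
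\begin{equation}\label{eq:cells}
C^{cell}_\bullet(\tilde Y(s),\tilde B;\QQ)\otimes_{\QQ[\Pi]}R\cong C_{<j}(s),
\end{equation}
natural in $s$. Let $e$ generate a summand $R_s$ of $C_j$. If $j=d$, we attach its cell by a constant map to $B$.

If $j>d$, then $\partial e$ is a cycle in $C_{<j}(s)$. Because $R$ is a direct factor of $\QQ[\Pi]$, it defines a class in $H_{j-1}(\tilde Y(s),\tilde B;\QQ)$. This class lifts to $H_{j-1}(\tilde Y(s);\QQ)$, as $H_{j-2}(\tilde B)=0$. The space $\tilde Y(s)$ is $(d-1)$-connected, and $j-1\le2d-2$. By the rational Hurewicz theorem, some positive multiple $n_e\,\partial e$ is represented by a map $S^{j-1}\to\tilde Y(s)$. We attach a cell along the projection of this map, and send the lifted cell to $n_ee$. Since $n_e$ is invertible in $R$, this extends \eqref{eq:cells} to degree $j$.

When all cells are attached, we tensor \eqref{eq:cells} with $\CC$ along $b$. The lemma follows because $B$ is $\chi$-acyclic.
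\end{proof}

\begin{prop}\label{prop:slice}
There is a constant $c=c(\Sigma)$ with the following property. If $E\in D(\cX_\Sigma)$ is unirational and $k\ge4\operatorname{amp}E+c$, then $E$ is the restriction to $\cX_\Sigma\times\{(1,\dots,1)\}$ of a Lagrangian object on $\cX_\Sigma\times(\PP^1)^k$.
\end{prop}
\begin{proof}
Write $E$ as in \eqref{eq:family}, and put $F=\kappa(E^\vee)$. As $\kappa$ is defined over $\QQ$, the object $\kappa(\mathcal E^\vee)$ is a perfect diagram over $R$. Localize at $\ker b$, so that it is represented by a free complex. Cancel the invertible components $R_s\to R_s$ of the differential one at a time. Then multiply the differential by a common denominator, which does not vanish at $b$. We obtain a free complex $C$ over $R$ such that $C\otimes_{R,b}\CC$ is a minimal projective resolution of $F$.

The terms of a minimal resolution lie in the degrees detected by the complexes $\Hom(F,I_s)$, where $I_s$ runs over the simple diagrams. Since $D(\cX_\Sigma)$ is smooth and proper, each of the finitely many functors $E\mapsto\Hom(\kappa(E^\vee),I_s)$ is corepresented by a perfect complex. So $C$ lies in $\ell+1$ consecutive degrees, with $\ell\le\operatorname{amp}E+c_0$ for a constant $c_0=c_0(\Sigma)$. Set $c=4c_0+7$.

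Apply Lemma~\ref{lem:cells} to $C$. Up to homotopy equivalence, we may take $Y$ to be a simplicial complex with subcomplexes $Y(s)$. Since $k\ge2\dim Y+1$, it embeds piecewise linearly in a small cube in the real torus $T^k$. Let $O(s)$ be the open $\delta$-neighborhood of $Y(s)$. For small $\delta$, it deformation retracts onto $Y(s)$, and $\chi$ extends over the $\delta$-neighborhood of $Y$. Writing $\operatorname{st}(s)$ for the open star of $s$, we define
\[
U_0=\bigcup_{s\in S}\operatorname{st}(s)\times O(s)\subset P\times T^k .
\]
This is an open subanalytic set. Its fiber over a point of the open simplex $s$ is $O(s)$. Let $q$ be the projection to $P$. Then $q_!\chi_{U_0}$ is the diagram $s\mapsto\Gamma_c(O(s),\chi)$, whose maps are extension by zero. By Poincar\'e duality, this is the diagram $C_\bullet(Y(s);\chi)[-k]$. So $q_!\chi_{U_0}$ is a shift of $F$.

Let $\stp^+$ be the stop mirror to $\cX_\Sigma\times(\PP^1)^k$. By Lemma~\ref{lem:conormal}, there is a brane $L$ with $\FF(L)=w_{\stp^+}(\chi_{U_0})$. If $F'\in\Sh_{\stp_\Sigma}$, then $q^!F'\in\Sh_{\stp^+}$, and therefore
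\[
\Hom(q_!\FF(L),F')=\Hom(\chi_{U_0},q^!F')=\Hom(q_!\chi_{U_0},F').
\]
Both $q_!\FF(L)$ and $q_!\chi_{U_0}$ lie in $\Sh_{\stp_\Sigma}$, so they are isomorphic. By \eqref{eq:treumann}, the restriction of $\kappa^{-1}\FF(L)$ to $\cX_\Sigma\times\{(1,\dots,1)\}$ is a shift of $E^\vee$. After a change of grading, $\mu(L)$ restricts to $E$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $E$ be unirational. Proposition~\ref{prop:slice} gives a Lagrangian object $G$ on $\cX_{\Sigma_1}\times\cX_{\Sigma_2}\times(\PP^1)^k$ restricting to $E$. By base change, the functor with kernel $E$ is the functor with kernel $G$, followed by pullback along the toric morphism $\cX_{\Sigma_2}\to\cX_{\Sigma_2}\times(\PP^1)^k$. The first is mirror to a correspondence by Proposition~\ref{prop:stable}, and the second by Corollary~\ref{cor:equivariant}.

For the other direction, let $(L,\chi)$ be a brane. Write $H_1(L;\ZZ)=A\oplus\ZZ^r$ with $A$ finite, and choose $\zeta$ so that $\chi(A)\subset\QQ(\zeta)$. With $R$ as in \eqref{eq:family}, let $V$ be the rank one $R$-local system whose holonomy is $\chi$ on $A$ and $x_1,\dots,x_r$ on the basis of $\ZZ^r$. Then $(L,V)$ is an object of the Fukaya category over $R$. Since $\mu$ is defined over $\QQ$, its mirror is a perfect complex on the toric variety over $R$. This complex specializes to $\mu(L,\chi)$. Thus every Lagrangian object is unirational. By Proposition~\ref{prop:stable}, so is the kernel of every correspondence.

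Finally, convolution of kernels commutes with base change. Convolving families over $\Aff^r$ and $\Aff^{r'}$ gives a family over $\Aff^{r+r'}$. So unirational kernels are closed under composition.
\end{proof}

\section{Applications}\label{sec:applications}

We first apply Theorem~\ref{thm:classification} to arbitrary morphisms. We then show that neither the number of correspondences nor the hypothesis on the kernel can be improved.

\subsection{Arbitrary morphisms}

\begin{cor}\label{cor:morphisms}
For every morphism $\check f\colon\cX_{\Sigma_1}\to\cX_{\Sigma_2}$, each of $\check f_*$ and $\check f^*$ is mirror to a composition of two correspondences, through a space independent of $\check f$. Every kernel is a direct summand of a unirational one.
\end{cor}
\begin{proof}
By \cite[Theorem 3.2]{Cox}, $\check f$ is given by a tuple of homogeneous polynomials in the Cox ring of $\cX_{\Sigma_1}$, indexed by the rays of $\Sigma_2$. Any tuple of the same degrees defines a morphism, provided that at each point the polynomials that vanish are indexed by rays of a single cone. As $\cX_{\Sigma_1}$ is complete, these tuples form an open subset of an affine space, defined over $\QQ$. The graph of the universal morphism is flat over this open set. So the structure sheaf of the graph of $\check f$ is unirational. It has amplitude zero, and Theorem~\ref{thm:classification} applies.

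An arbitrary kernel $E$ is defined over a finitely generated field. So it is the fiber of a family over a $\QQ$-variety, at a complex point lying over the generic point. After shrinking, this variety is finite \'etale over an open subset of some $\Aff^r$. The pushforward of the family has a fiber containing $E$ as a direct summand.
\end{proof}

\subsection{An obstruction to a single correspondence}

The unwrapped Floer cohomology of an embedded exact Lagrangian with itself is topological. This restricts the way in which its mirror can meet its own translates.

\begin{prop}\label{prop:obstruction}
Let $E\in D(\cX_\Sigma)$ be Lagrangian, and let $\check V$ be the support of $E|_{\cX_0}$. Suppose that $2\dim\check V<\dim\cX_0$. Then there is a nonzero $\Delta\in\QQ[M]$ which vanishes at every $t\in\cX_0$ for which $\check V\cap t\check V$ has an isolated point.
\end{prop}
\begin{proof}
Write $E=\mu(L,\chi)$. Let $Q\colon\W(X,\partial_\infty L)\to\W(X,\emptyset)\simeq\Perf\CC[M]$ be stop removal followed by (W4), and put $A=(L^-,\chi)$. As in the proof of Proposition~\ref{prop:stable}, the support of $QA$ differs from $\check V$ by a group automorphism and a translation. These do not affect the statement, so we take $\check V$ to be the support of $QA$.

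Consider the cohomology of $L$ with coefficients in the local system $\QQ[M]$ pulled back from $P$. It is finitely generated over $\QQ[M]$. Choose $\Delta\ne0$ so that it becomes free in every degree after inverting $\Delta$.

Suppose that $\Delta(t_0)\ne0$, and that $x$ is an isolated point of $\check V\cap t_0\check V$. Let $\check W$ be the closure of $\check V\check V^{-1}$. It is a proper subvariety of $\cX_0$, by the dimension hypothesis. Choose a formal arc $t(\eps)$ with $t(0)=t_0$ that is not contained in $\check W$. Put $R_j=\CC[\eps]/\eps^j$. Let $A_j$ be $A$ tensored with the local system of $R_j$-modules with holonomy $t(\eps)$. By \eqref{eq:stopped} and the choice of $\Delta$,
\begin{equation}\label{eq:free}
H^\bullet\Hom(A,A_j)\text{ is a free $R_j$-module.}
\end{equation}

On the other hand, $QA_j$ is the translate of $QA$ by the $R_j$-point $t(\eps)$, as in (W4). The complexes $\Hom(QA,t\cdot QA)$ form a perfect complex $\mathcal H$ on $\cX_0\times\cX_0$, with support $\{(y,t):y\in\check V\cap t\check V\}$. Its base change along the $R_j$-point is $\Hom(QA,QA_j)$. Let $N_j$ be the cohomology of this base change, localized at $y=x$. It is nonzero because $(x,t_0)$ lies in the support of $\mathcal H$. Choose a function of $t$ that vanishes on $\check W$ but not on the arc. Some power of it acts as zero on $\mathcal H$ in the derived category. So there is an integer $e$, independent of $j$, with $\eps^eN_j=0$. For $j>e$, the module $N_j$ is therefore not free.

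To contradict \eqref{eq:free}, we show that $N_j$ is a direct summand of $H^\bullet\Hom(A,A_j)$. Let $K$ be the zero section, with the local system and grading for which $QK=\OO_x$. Since $K$ is compact, wrapping does not change its Floer cohomology with any object. Hence $Q$ is a quasi-isomorphism on morphisms into $K$ and on morphisms out of $K$.

Pass to ind-completions. Let $A_j'\to A_j$ be the coreflection of $A_j$ onto the localizing subcategory generated by $K$. The statement about morphisms out of $K$ shows that $QA_j'\to QA_j$ is the coreflection onto the subcategory generated by $\OO_x$. That is, $QA'_j$ is the local cohomology $\Gamma_xQA_j$. The statement about morphisms into $K$, together with compactness of $A$ and $QA$, gives
\[
\Hom(A,A_j')=\Hom(QA,\Gamma_xQA_j)=\Gamma_x\Hom(QA,QA_j).
\]
Now consider the composition
\[
\Hom(A,A_j')\to\Hom(A,A_j)\to\Hom(QA,QA_j)_x .
\]
It is the natural map from the local cohomology at $x$ to the localization at $x$. Since $x$ is an isolated point of the support, it is a quasi-isomorphism. Both maps are natural in $A_j$, so they commute with $\eps$. Thus $N_j$ is a summand of a free module over the local ring $R_j$. It is then free, which is a contradiction.
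\end{proof}

\begin{cor}\label{cor:line}
Let $a$ be transcendental, and let $\check f(z)=[1:z-1:z-a]$. Neither $\check f_*$ nor $\check f^*$ is mirror to a single Lagrangian correspondence.
\end{cor}
\begin{proof}
The graph of $\check f$ meets the torus of $\PP^1\times\PP^2$ in the curve $\check V$ parameterized by $\gamma(z)=(z,z-1,z-a)$. Choose $z,w\in\CC$ such that $a,z,w$ are algebraically independent over $\QQ$, and let $t=\gamma(z)\gamma(w)^{-1}$. With $y_i=1/(t_i-1)$, we compute
\[
(y_1,y_2,y_3)=\frac{(w,\;w-1,\;w-a)}{z-w},\qquad w=\frac{y_1}{y_1-y_2},\qquad z=t_1w,\qquad a=\frac{y_1-y_3}{y_1-y_2}.
\]
So $t$ determines $(z,w)$, and $\check V\cap t\check V$ is a single point. Also $\QQ(t_1,t_2,t_3)=\QQ(a,z,w)$, so no nonzero Laurent polynomial over $\QQ$ vanishes at $t$. By Proposition~\ref{prop:obstruction}, the structure sheaf of the graph is not Lagrangian. We conclude by Proposition~\ref{prop:stable}.
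\end{proof}

\subsection{A functor with no Lagrangian mirror}

\begin{prop}\label{prop:curve}
Let $\check C\subset\PP^3$ be a smooth connected curve of genus $g\ge24$ whose moduli point lies on no proper subvariety of $\mathcal M_g$ defined over $\overline\QQ$. Then $\OO_{\check C}$ is not unirational. Hence it is not the kernel of any composition as in Theorem~\ref{thm:classification}.
\end{prop}
\begin{proof}
Suppose that $\OO_{\check C}$ is the derived fiber at $b$ of a perfect complex $\mathcal E$ on $\PP^3\times\Aff^r$ over $\overline\QQ$. By Nakayama's lemma and properness of $\PP^3$, there is an open set containing $b$, defined over $\overline\QQ$, over which $\mathcal E$ is a flat family of sheaves and is locally generated by one section. There, $\mathcal E$ is a line bundle on its scheme-theoretic support. This support is a flat family with fiber $\check C$. After shrinking the open set, it is a family of smooth connected curves of genus $g$.

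We obtain a rational map $\Aff^r\dashrightarrow\mathcal M_g$, defined over $\overline\QQ$, whose image contains the moduli point of $\check C$. By the choice of $\check C$, it is dominant. This is impossible, because $\mathcal M_g$ is of general type for $g\ge24$ \cite{HM,EH}.
\end{proof}

\end{document}
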